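# Modulo Unwrapping Without Error Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian signal observed modulo $\Delta$ is usually unwrapped by decoding its increments and adding them up. A single wrong increment corrupts everything that follows, so the known guarantees degrade with the length of the record. This work shows that the degradation can be avoided and determines the price. If the samples have standard deviation at most $\sigma$ and the increments at most $\eta$, then the difference between any two samples can be recovered with error probability at most $2^{11}\exp\{-\Delta^2/8\eta^2+100\sigma/\eta\}$, however far apart they are and whatever the covariance. A stationary example shows that the resulting modulus, of order $\sqrt{\sigma\eta}$, is optimal up to a constant factor. As a consequence, every mean-square continuous Gaussian process on an interval is determined by its modulo reduction up to one additive multiple of $\Delta$, even if its paths are nowhere bounded. This extends to processes with exponential tails, and fails for stretched-exponential tails.

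## I. Introduction

In the unwrapping problem, a decoder observes a real signal modulo $\Delta$ and has to restore the missing multiples of $\Delta$. The problem appears whenever a quantity is measured through a phase [2]. It also appears in modulo analog-to-digital converters (ADCs), which fold their input in order to save bits [1], [3], [4]. In both settings one wants to know how small $\Delta$ can be.

The standard decoders are sequential. They use the fact that an increment [2], or more generally a prediction error [4], is unaffected by the modulo operation when it is smaller than $\Delta/2$. For bandlimited signals with suitable amplitude or decay bounds this can be guaranteed at every sample, which leads to the unlimited sampling theorems [5], [6]; see [7] for their stability. For a Gaussian signal, Ordentlich *et al.* [4] bound the probability of an error at one sample when the preceding samples are available unfolded. This probability is positive, so errors eventually occur, and each is fed back into the decoder. A union bound over $n$ samples requires $\Delta$ to grow like $\sqrt{\log n}$. Non-sequential results are known for particular models, such as the discrete Gaussian free field [8] and log-correlated fields [9].

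The same obstacle arises in continuous time. Two signals that agree modulo $\Delta$ differ by $\Delta$ times an integer-valued function. Such a function is constant if it is continuous or, more generally, of vanishing mean oscillation [10], [11]. However, a Gaussian process with a continuous covariance can be unbounded on every interval [12], and need not have bounded mean oscillation (see [13]). To our knowledge, it was not known whether all such processes can be unwrapped. Nor was it known whether small increments and bounded power suffice for reliable unwrapping of records of unlimited length.

In this work we answer both questions affirmatively. For signal level $\sigma$, increment level $\eta$ and record length $n$, we show that the worst-case modulus is, up to universal constants,

$$\min\left\{\eta\sqrt{\log n},\ \sqrt{\sigma\eta}\right\}.$$

The main tool is a lemma on integer-valued sequences that rarely change from one index to the next but often end at a value different from their initial one. It says that some linear functional of small norm takes a large value on such a sequence. When the sequence is a single step at a random location, this is the classical logarithmic lower bound for factoring the triangular matrix through a Hilbert space (see Kwapień and Pełczyński [14]). Our lemma applies to arbitrary sequences, which may jump back and forth any number of times and by any amount.

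Section II defines the problem and a benchmark, and Section III reduces it to a question about an integer-valued process. Section IV proves the main bound. Section V gives the matching example and applications to data conversion. Section VI treats continuous time.

*Notation.* Vectors are in boldface, and $\mathbf e_t$ is the $t$th standard basis vector. We write $[x]\bmod\Delta$ for the representative of $x$ in $[-\Delta/2,\Delta/2)$. Probability and expectation conditioned on an event $B$ are denoted by $\Pr_B$ and $\mathbb E_B$.

## II. Problem Statement

Let $\mathbf X=(X_0,\ldots,X_n)^T$ be a random vector. The decoder knows its law and observes

$$Y_t=[X_t]\bmod\Delta,\qquad t=0,\ldots,n.$$

For a random variable $Z$, let $P_e(Z\mid\mathbf Y)$ be the infimum of $\Pr(\varphi(\mathbf Y)\ne Z)$ over measurable functions $\varphi$. We first take $Z=X_n-X_0$, and later $Z=X_0$.

**Definition 1.** The vector $\mathbf X$ is *$(\sigma,\eta)$-bounded* if there is a positive semidefinite matrix $\boldsymbol\Sigma$ such that, with $\|\mathbf b\|^2\triangleq\mathbf b^T\boldsymbol\Sigma\mathbf b$,

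$$\mathbb E\,e^{\mathbf b^T\mathbf X}\le e^{\|\mathbf b\|^2/2}\quad\text{for all }\mathbf b\in\mathbb R^{n+1},\tag{1}$$

and $\|\mathbf e_t\|\le\sigma$, $\|\mathbf e_t-\mathbf e_{t-1}\|\le\eta$ for all $t$. A process is $(\sigma,\eta)$-bounded if all its finite blocks are.

The main case is a zero-mean Gaussian vector with $\operatorname{Var}X_t\le\sigma^2$ and $\operatorname{Var}(X_t-X_{t-1})\le\eta^2$, where $\boldsymbol\Sigma$ is the covariance. Allowing an inequality in (1) lets us include quantization noise. We assume no stationarity, Markov property or decay of correlations.

Two simple decoders serve as our benchmark. The first outputs $[Y_n-Y_0]\bmod\Delta$. The second outputs the sum of the terms $[Y_t-Y_{t-1}]\bmod\Delta$. Chernoff's bound gives

$$P_e(X_n-X_0\mid\mathbf Y)\le2\min\left\{e^{-\Delta^2/32\sigma^2},\ n\,e^{-\Delta^2/8\eta^2}\right\}.\tag{2}$$

For long records, (2) requires $\Delta$ to be of order $\sigma$, so it shows no benefit from small increments.

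## III. Preliminaries

We compare $\mathbf X$ with a second sample from its posterior distribution, a standard device that is also used in [8]. Let $\mathbf X'$ be conditionally independent of $\mathbf X$ given $\mathbf Y$, with the same conditional law, and define

$$\mathbf K\triangleq(\mathbf X-\mathbf X')/\Delta.$$

Then $\mathbf X'$ has the same law as $\mathbf X$, and $\mathbf K$ is a symmetric random vector with integer entries. The next lemma also holds when $\mathbf X$ is a block of a longer process and $\mathbf Y$ contains further modulo samples of that process.

**Lemma 1.** For every integer vector $\mathbf a$,

$$P_e(\mathbf a^T\mathbf X\mid\mathbf Y)\le\Pr(\mathbf a^T\mathbf K\ne0).\tag{3}$$

If $\mathbf X$ is $(\sigma,\eta)$-bounded, then

$$\Pr(K_t\ne K_{t-1})\le4e^{-\Delta^2/8\eta^2},\tag{4}$$

and for every real vector $\mathbf b$ and every event $C$ of positive probability,

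$$\mathbb E_C[\mathbf b^T\mathbf K]\le\frac{2\|\mathbf b\|}{\Delta}\sqrt{2\ln\frac1{\Pr(C)}}.\tag{5}$$

*Proof.* Given $\mathbf Y$, the variable $\mathbf a^T\mathbf X$ takes countably many values, with probabilities $\pi_i$. The maximum a posteriori (MAP) rule succeeds with probability $\max_i\pi_i\ge\sum_i\pi_i^2$, which gives (3).

If $K_t\ne K_{t-1}$, then $|X_t-X_{t-1}|\ge\Delta/2$ or $|X'_t-X'_{t-1}|\ge\Delta/2$. Chernoff's bound gives (4).

By Jensen's inequality and (1), for every $\lambda>0$,

$$\lambda\,\mathbb E_C[\mathbf b^T\mathbf X]\le\lambda^2\|\mathbf b\|^2/2+\ln(1/\Pr(C)).$$

Optimizing over $\lambda$, and doing the same for $-\mathbf b^T\mathbf X'$, gives (5). ∎

## IV. Unwrapping Long Records

Suppose that $K_n\ne K_0$ is much more likely than a change at any one index. We will construct a vector $\mathbf h$ with norm of order $\sigma$, and an event on which $\mathbf h^T\mathbf K$ is large, and compare the result with (5). The construction is recursive. Each stage increases $\mathbf h^T\mathbf K$ by a definite amount, and its contribution to $\|\mathbf h\|^2$ is charged to the variance of $\mathbf e_\tau$ for a random index $\tau$. That variance is at most $\sigma^2$, regardless of the number of stages.

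In Definition 2 and Lemma 2, $\mathbf K$ is any integer-valued random vector satisfying

$$\Pr(K_t\ne K_{t-1})\le\epsilon,\qquad t=1,\ldots,n,$$

for some $\epsilon>0$, and $\|\cdot\|$ is the seminorm of any positive semidefinite matrix. Let $M\in[0,\infty]$ be the supremum of $0$ and all positive integers $m$ such that $\Pr(K_t-K_s\ge m)\ge8^{-m}\epsilon$ for some $s,t$. This quantity is needed only in Section VI.

**Definition 2 (Crossings and tests).** A *crossing* is a pair $(B,I)$, where $I=\{l,\ldots,r\}$ is an interval of indices and $B$ is an event of positive probability on which $\mathbf K$ is bounded and $K_l\ne K_r$.

A *test* for $(B,I)$ is a finitely supported probability distribution on quadruples $(C,N,\tau,\mathbf h)$. Here $C\subseteq B$ is an event, $N\ge0$ is an integer, $\tau\in I$ and $\mathbf h\in\mathbb R^{n+1}$. Writing $\mathbb E^*$ for expectation under this distribution, we require:

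1. $\Pr(C)\ge512^{-N}\Pr(B)$ for every quadruple in the support;
2. $\mathbb E^*\mathbf h=\mathbf 0$ and $\mathbb E^*\|\mathbf h\|^2\le4\,\mathbb E^*\|\mathbf e_\tau-\mathbb E^*\mathbf e_\tau\|^2$;
3. $\mathbb E^*[\inf_C\mathbf h^T\mathbf K]\ge\frac18\,\mathbb E^*N$.

The *trivial test at $s\in I$* consists of the single quadruple $(B,0,s,\mathbf 0)$.

**Lemma 2 (Crossing lemma).** Let $j\ge1$ be an integer. Every crossing $(B,I)$ with $\Pr(B)\ge512^j\epsilon$ has a test in which $j\le N\le j+M$ always.

*Proof.* We use strong induction on $j$. The hypothesis implies

$$\Pr\nolimits_B(K_t\ne K_{t-1})\le512^{-j}\quad\text{for all }t.\tag{6}$$

*Step 1: Choosing a scale.* Call $s,t\in I$ *close* if $\Pr_B(K_s=K_t)\ge1/2$. Let $m$ be the largest positive integer for which there are close indices $s_1,s_2$ with

$$\Pr\nolimits_B(K_{s_2}-K_{s_1}\ge m)\ge8^{-m},\tag{7}$$

and fix such $s_1,s_2$.

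To see that $m$ exists, note that $\Pr_B(K_t\ne K_l)$ goes from $0$ at $t=l$ to $1$ at $t=r$. By (6) it takes a value in $[1/4,1/2]$. For such a $t$, one of the two orderings of $\{l,t\}$ satisfies (7) with $m=1$. A largest $m$ exists because $\mathbf K$ is bounded on $B$. Since $\Pr(B)\ge\epsilon$, we have $m\le M$.

By maximality, every close pair satisfies

$$\Pr\nolimits_B(|K_t-K_s|\ge k)\le2\cdot8^{-k}\quad\text{for all integers }k>m.\tag{8}$$

Set $\theta\triangleq512^{-m}=8^{-3m}$.

*Step 2: Two localized tests.* For $i=1,2$ we define an event $B_i$ and a test $\mathcal T_i$.

If $m\ge j$, let $B_i=B$ and let $\mathcal T_i$ be the trivial test at $s_i$.

If $m<j$, let $s_i'\in I$ be an index nearest to $s_i$ with $\Pr_B(K_{s_i'}\ne K_{s_i})\ge\theta$. It exists because this probability is at least $1/2$ for one of the endpoints of $I$. Let $I_i$ be the interval with endpoints $s_i,s_i'$, and let $B_i=B\cap\{K_{s_i'}\ne K_{s_i}\}$. Then $(B_i,I_i)$ is a crossing with $\Pr(B_i)\ge512^{j-m}\epsilon$. Let $\mathcal T_i$ be the test supplied by the induction hypothesis.

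In the latter case, (6) and the choice of $s_i'$ give $\Pr_B(K_t\ne K_{s_i})\le2\theta$ for all $t\in I_i$. In particular, $t$ and $s_i$ are close. Summing the tail probabilities and using (8),

$$\mathbb E_B|K_t-K_{s_i}|\le3m\cdot2\theta+2\sum_{k>3m}8^{-k}\le7m\theta .$$

Write $(C_i,N_i,\tau_i,\mathbf h_i)$ for the quadruple of $\mathcal T_i$, and set $\mathbf u_i\triangleq\mathbb E^*\mathbf e_{\tau_i}$. This is a deterministic probability vector, supported on $I_i$ if $m<j$ and equal to $\mathbf e_{s_i}$ otherwise. In both cases,

$$\mathbb E_B|\mathbf u_i^T\mathbf K-K_{s_i}|\le7m\theta,\qquad i=1,2.$$

With $\mathbf d\triangleq\mathbf u_2-\mathbf u_1$, Markov's inequality gives

$$\Pr\nolimits_B\left(|\mathbf d^T\mathbf K-(K_{s_2}-K_{s_1})|>m/4\right)\le56\theta.\tag{9}$$

*Step 3: Two further tests.* Now that $\mathbf d$ is fixed, define

$$B_3=B\cap\{\mathbf d^T\mathbf K\ge3m/4\},\qquad B_4=B\cap\{\mathbf d^T\mathbf K\le m/4\}.$$

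Since $8^{-m}\ge64\theta$, (7) and (9) give $\Pr_B(B_3)\ge\theta$. Since $s_1,s_2$ are close, (9) gives $\Pr_B(B_4)\ge1/2-56\theta\ge\theta$.

Both $(B_3,I)$ and $(B_4,I)$ are crossings. If $m<j$, let $\mathcal T_3,\mathcal T_4$ be their tests from the induction hypothesis with parameter $j-m$. Otherwise take trivial tests. Define the quadruples and the vectors $\mathbf u_3,\mathbf u_4$ as above. When $j=1$, all four tests are trivial, so the argument includes the base case.

*Step 4: Combining the tests.* Draw $i$ uniformly from $\{1,2,3,4\}$, draw a quadruple from $\mathcal T_i$, and set

$$C=C_i,\qquad N=N_i+m,\qquad\tau=\tau_i,\qquad\mathbf h=\mathbf h_i+\xi_i\mathbf d,$$

where $(\xi_1,\xi_2,\xi_3,\xi_4)=(0,0,1,-1)$.

The bounds $j\le N\le j+M$ follow from the induction hypothesis if $m<j$, and from $j\le m\le M$ otherwise. Property 1 holds because $\Pr(B_i)\ge512^{-m}\Pr(B)$ for each $i$.

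For property 2, each $\mathbf h_i$ has mean zero. Hence $\mathbb E^*\mathbf h=\mathbf 0$ and

$$\mathbb E^*\|\mathbf h\|^2=\frac14\sum_{i=1}^4\mathbb E^*\|\mathbf h_i\|^2+\frac12\|\mathbf d\|^2.$$

With $\mathbf u=\mathbb E^*\mathbf e_\tau$, the law of total variance gives

$$\mathbb E^*\|\mathbf e_\tau-\mathbf u\|^2=\frac14\sum_{i=1}^4\left(\mathbb E^*\|\mathbf e_{\tau_i}-\mathbf u_i\|^2+\|\mathbf u_i-\mathbf u\|^2\right)\ge\frac14\sum_{i=1}^4\mathbb E^*\|\mathbf e_{\tau_i}-\mathbf u_i\|^2+\frac18\|\mathbf d\|^2,$$

where we used $\|\mathbf u_1-\mathbf u\|^2+\|\mathbf u_2-\mathbf u\|^2\ge\|\mathbf d\|^2/2$. Property 2 follows by comparing the two displays.

Finally, $C_3\subseteq B_3$ and $C_4\subseteq B_4$, so

$$\mathbb E^*\left[\inf_C\mathbf h^T\mathbf K\right]\ge\frac14\sum_{i=1}^4\frac{\mathbb E^*N_i}{8}+\frac14\left(\frac{3m}4-\frac m4\right)=\frac{\mathbb E^*N}{8},$$

which is property 3. ∎

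We now apply the lemma to the vector $\mathbf K$ of Section III, where $\mathbf X$ is $(\sigma,\eta)$-bounded and $\epsilon=4e^{-\Delta^2/8\eta^2}$. We claim that

$$\Pr(K_n\ne K_0)\le\bar p\triangleq2^{11}\exp\left\{-\frac{\Delta^2}{8\eta^2}+100\,\frac\sigma\eta\right\}.\tag{10}$$

It suffices to bound the probability $p$ of $B=\{K_n\ne K_0,\ \max_t|K_t|\le k\}$ for every finite $k$. If $p\le512\epsilon$ there is nothing to prove. Otherwise, apply Lemma 2 with $I=\{0,\ldots,n\}$ and $j=\lfloor\log_{512}(p/\epsilon)\rfloor$, and define

$$L\triangleq\ln(1/p)+N\ln512,\qquad\bar L\triangleq\mathbb E^*L.$$

Property 1 gives $\ln(1/\Pr(C))\le L$. Since $N\ge j$,

$$\bar L\ge L_0\triangleq\ln\frac1{512\epsilon}=\frac{\Delta^2}{8\eta^2}-\ln2^{11}>0.$$

Property 2 gives $\mathbb E^*\|\mathbf h\|^2\le4\sigma^2$. Combining property 3 with (5) and the Cauchy–Schwarz inequality,

$$\frac{\bar L-\ln(1/p)}{8\ln512}=\frac{\mathbb E^*N}8\le\frac{2\sqrt2}{\Delta}\,\mathbb E^*\left[\|\mathbf h\|\sqrt L\right]\le\frac{4\sqrt2\,\sigma}{\Delta}\sqrt{\bar L}.$$

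Thus $\ln(1/p)\ge\bar L-\kappa\sqrt{\bar L}$, where $\kappa=32\sqrt2\,(\ln512)\,\sigma/\Delta$. It follows that

$$\ln(1/p)\ge L_0-\kappa\sqrt{L_0}.$$

Indeed, this is trivial if $L_0\le\kappa^2$, and $x-\kappa\sqrt x$ is increasing for $x\ge\kappa^2$. Finally, $\kappa\sqrt{L_0}\le16(\ln512)\,\sigma/\eta\le100\,\sigma/\eta$, which proves (10). Together with (3), we have established the following.

**Theorem 1 (Length-free unwrapping).** For every $n$, every $\Delta>0$ and every $(\sigma,\eta)$-bounded vector $(X_0,\ldots,X_n)$,

$$P_e(X_n-X_0\mid\mathbf Y)\le2^{11}\exp\left\{-\frac{\Delta^2}{8\eta^2}+100\,\frac\sigma\eta\right\}.$$

If the signal has no constant component, the samples themselves can be recovered causally, without any unfolded sample for initialization.

**Theorem 2 (Causal unwrapping).** Let $\{X_t\}_{t\le0}$ be $(\sigma,\eta)$-bounded, and suppose that $\frac1T\sum_{t=1}^TX_{-t}\to0$ in $L^1$. This holds for any zero-mean stationary process whose spectral measure has no atom at zero. Then

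$$P_e\left(X_0\mid\{Y_t\}_{t\le0}\right)\le2^{11}\exp\left\{-\frac{\Delta^2}{8\eta^2}+101\,\frac\sigma\eta\right\}.$$

*Proof.* We may assume $\bar p<1$. Draw $X'$ from the posterior given $\{Y_t\}_{t\le0}$. The proof of (10) used only (4) and (5), so it applies to every block. Hence $Z_t=K_0-K_{-t}$ is symmetric and $\Pr(Z_t>0)\le\bar p/2$.

Apply (5) with $C=\{Z_t>0\}$. Since $x\sqrt{\ln(1/x)}$ is increasing on $(0,1/2]$ and $\ln(2/\bar p)\le\Delta^2/8\eta^2$,

$$\mathbb E|Z_t|\le\bar p\,\frac{4\sigma}\Delta\sqrt{2\ln(2/\bar p)}\le\frac{2\sigma}\eta\,\bar p\le e^{\sigma/\eta}\,\bar p.$$

By assumption, $\frac1T\sum_{t=1}^TZ_t\to K_0$ in $L^1$. Therefore $\Pr(K_0\ne0)\le\mathbb E|K_0|\le e^{\sigma/\eta}\bar p$, and (3) completes the proof. ∎

**Remark 1.** Theorem 1 replaces the factor $n$ in (2) by $e^{O(\sigma/\eta)}$ and keeps the exponent $\Delta^2/8\eta^2$. This exponent is optimal already for $n=1$: if $X_0=0$ and $X_1\sim\mathcal N(0,\eta^2)$, the MAP rule errs with probability $\Pr(|X_1|>\Delta/2)$.

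**Remark 2.** These are bounds on the MAP decoder, which uses the law of the signal. We do not give a computationally efficient decoder that attains them.

## V. Examples and Applications

### A. A matching lower bound

By Theorems 1 and 2, a modulus of order $\sqrt{\sigma\eta}$ suffices when $\eta\le\sigma$. The next example shows that no decoder can do with a smaller order.

**Example 1 (A long range of $1/f$ spectrum).** Let $0<\eta\le\sigma$, $J=\lfloor\sigma/\eta\rfloor+7$ and $w=\sigma\eta/3$. Let $\{X_t\}_{t\in\mathbb Z}$ be the zero-mean stationary Gaussian process whose spectral density $S$, with respect to $d\omega/2\pi$ on $[-\pi,\pi]$, is given by

$$\frac1{S(\omega)}=\frac{4\sin^2(\omega/2)}{\eta^2}+\frac1w\left(2^{-J}+\sum_{i=0}^{J-1}2^{-i}\cdot4\sin^2(2^{i-1}\omega)\right).\tag{11}$$

The first term ensures that $\operatorname{Var}(X_t-X_{t-1})\le\eta^2$. For $0\le i<J$, we have $S\le w2^{i-1}$ on the band $\pi2^{-i-1}<|\omega|\le\pi2^{-i}$, so this band contributes at most $w/4$ to the variance. The band $|\omega|\le\pi2^{-J}$ contributes at most $w$. Thus

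$$\operatorname{Var}X_t\le w(J/4+1)\le(\sigma^2+11\sigma\eta)/12\le\sigma^2,$$

and the process is $(\sigma,\eta)$-bounded.

**Lemma 3.** For the process of Example 1, if $\Delta^2\le\sigma\eta/200$, then every estimator of $X_0$ from $\{Y_t\}_{t\in\mathbb Z}$ errs with probability at least $2/5$. The same holds for $X_n-X_0$ whenever $n\ge2^J$.

*Proof.* See Appendix A. ∎

Let $\Delta^*(n,\sigma,\eta)$ be the infimum of the moduli for which $P_e(X_n-X_0\mid\mathbf Y)\le1/3$ for all $(\sigma,\eta)$-bounded Gaussian vectors. Theorem 1 and (2) bound it from above. For a lower bound, use Example 1 with $\sigma$ replaced by $\min\{\sigma,\eta(\log_2n-7)\}$, so that $2^J\le n$. This yields the following characterization.

**Theorem 3 (Optimal modulus).** There are universal constants $c_1,c_2>0$ such that for all $n\ge2^8$ and $0<\eta\le\sigma$,

$$c_1\le\frac{\Delta^*(n,\sigma,\eta)}{\min\left\{\eta\sqrt{\ln n},\ \sqrt{\sigma\eta}\right\}}\le c_2.$$

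### B. Data conversion

**Example 2 (A modulo ADC that is never restarted).** Let $\{X_t\}$ be a $(\sigma,\eta)$-bounded stationary Gaussian process with no spectral atom at zero. Consider an $R$-bit modulo ADC with quantization step $\sqrt{12d}$, so that $\Delta=2^R\sqrt{12d}$, and assume $d\le\eta^2\le\sigma^2$.

With subtractive dithering, its output is equivalent to $[X_t+U_t]\bmod\Delta$, where the $U_t$ are i.i.d., uniform with mean zero and variance $d$, and independent of the input [4]. Since $\mathbb Ee^{\lambda U_t}\le e^{\lambda^2d/2}$, the process $X_t+U_t$ is $(\sqrt{\sigma^2+d},\sqrt{\eta^2+2d})$-bounded. By Theorem 2, each $X_t+U_t$ can be recovered with any fixed reliability at rate

$$R=\frac12\left(\frac12\log_2\frac{\sigma^2}d+\frac12\log_2\frac{\eta^2}d\right)+O(1).$$

This is the average of the rates needed to quantize the samples and the increments. It is optimal for this class of inputs up to the additive constant. Indeed, both the ADC output and $U_t$ are functions of $Y_t$ and the dither, so recovering $X_0+U_0$ would recover $X_0$ from $\{Y_t\}$, and Lemma 3 applies.

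**Example 3 (Several channels).** Suppose that $D$ jointly stationary zero-mean Gaussian processes, with no spectral atom at zero, are observed modulo the same $\Delta$. The integer-forcing decoder of Ordentlich and Erez [3] forms $D$ linearly independent integer combinations of the channels modulo $\Delta$, unwraps them, and inverts the integer matrix. Let $\sigma_k$ and $\eta_k$ be the signal and increment levels of the $k$th combination. If each combination is unwrapped using Theorem 2, the current samples of all channels are recovered with probability at least $1-\delta$ as soon as

$$\Delta^2\ge\max_k\left(808\,\sigma_k\eta_k+8\eta_k^2\ln\frac{2^{11}D}\delta\right).$$

## VI. Unwrapping in Continuous Time

For fixed $\sigma$ and $\Delta$, the bound of Theorem 1 vanishes as $\eta\to0$, however many samples are needed to make the increments small. This removes the need for path regularity. We call a random variable *recoverable* if it is almost surely equal to a measurable function of $\{[X_t]\bmod\Delta\}_t$.

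**Theorem 4 (Gaussian processes).** Let $\{X_t\}_{t\in T}$ be a zero-mean, mean-square continuous Gaussian process on a topological space $T$. Suppose that $T$ is path-connected, or that $T$ is connected and the variance is bounded. Then, for every $\Delta>0$, all increments $X_t-X_s$ are recoverable. If $T=\mathbb R^D$ and the process is stationary, then $X_t$ itself is recoverable if and only if the spectral measure has no atom at the origin.

*Proof.* The first case reduces to the second by restricting to a path from $s$ to $t$. Assume therefore that the variance is at most $\sigma^2$, and fix $\eta>0$. Consider the points that can be reached from $s$ by a finite sequence whose increments have standard deviation less than $\eta$. They form a set that is both open and closed, so it contains $t$. Theorem 1 provides estimators of $X_t-X_s$ whose error probabilities vanish as $\eta\to0$. A subsequence of them converges almost surely to $X_t-X_s$.

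In the stationary case with no atom at the origin, the average of $X_t-X_s$ over $s\in[-r,r]^D$ is an $L^2$ limit of recoverable Riemann sums. It converges to $X_t$ in $L^2$ as $r\to\infty$.

If there is an atom at the origin, the process contains an independent nondegenerate Gaussian constant, so $X$ and $X+\Delta$ have equivalent laws. A decoder that is almost surely correct for one is then almost surely correct for the other. This is impossible, because their modulo reductions coincide. ∎

For instance, the theorem covers the spectral density $(1+|\omega|)^{-1}\ln^{-3/2}(e+|\omega|)$ on $\mathbb R$. Sampling the unit interval at $n$ points gives $\eta^2$ of order $(\ln n)^{-1/2}$. The sequential bound in (2) then diverges, while the bound of Theorem 1 vanishes.

Lemma 2 also identifies the tail behavior that unwrapping requires. We say that a process on $[0,1]$ has *moment growth $\gamma$* if there is a continuous curve $t\mapsto v_t$ in a Hilbert space such that all finite linear combinations satisfy

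$$\Big(\mathbb E\Big|\sum_ib_iX_{t_i}\Big|^q\Big)^{1/q}\le q^\gamma\Big\|\sum_ib_iv_{t_i}\Big\|\quad\text{for all }q\ge1.\tag{12}$$

Mean-square continuous Gaussian processes have moment growth $1/2$. By Borell's lemma [15], $\|Z\|_{L^q}\le cq\|Z\|_{L^2}$ for every log-concave random variable $Z$, with a universal constant $c$. Hence mean-square continuous processes with log-concave finite-dimensional laws have moment growth $1$.

**Theorem 5 (The tail threshold).** If a process has moment growth $\gamma\le1$, then its increments are recoverable for every $\Delta>0$. For every $\gamma>1$ and $\Delta>0$, there is a process with moment growth $\gamma$ for which this fails.

*Proof.* See Appendix B. ∎

## VII. Summary and Conclusions

We have shown that the error probability of optimal modulo unwrapping can be bounded independently of the record length, in terms of the signal and increment levels alone. For long records, the worst-case modulus is the geometric mean of these two levels, up to a constant factor. In continuous time, mean-square continuity suffices for exact unwrapping of Gaussian and log-concave processes.

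Two questions remain. Our constants are far apart: when $\sigma/\eta$ is large, they place the critical value of $\Delta^2/\sigma\eta$ between $1/200$ and about $800$. It is also open whether a modulus of order $\sqrt{\sigma\eta}$ can be attained by a decoder that runs in polynomial time, or by one that does not know the covariance.

## Appendix A: Proof of Lemma 3

We show that adding $\Delta$ to the signal on a random interval barely changes its law. The cost of a jump and the entropy of its location both grow linearly in $J$, as in Thouless's argument for long-range spin chains [16]. We make this precise with the second-moment method for Gaussian mixtures [17].

For finitely supported sequences, let

$$\langle\mathbf x,\mathbf y\rangle=\int\frac{\hat x(\omega)\overline{\hat y(\omega)}}{S(\omega)}\,\frac{d\omega}{2\pi}.$$

Put $n_0=2^J$. Draw independent uniform integers $a\in(-2n_0,-n_0]$ and $b\in[0,n_0)$, independently of $X$, and let $\mathbf k$ be the indicator of $(a,b]$. Then $k_0=1$, and $k_n=0$ for all $n\ge n_0$.

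Let $P$ and $Q$ be the laws of $X$ and $X+\Delta\mathbf k$. Since $S$ is bounded above and away from zero, the Cameron–Martin formula gives

$$1+\chi^2(Q\|P)=\mathbb E\exp\left\{\Delta^2\langle\mathbf k,\mathbf k'\rangle\right\},$$

where $\mathbf k'$ is an independent copy of $\mathbf k$, with endpoints $a',b'$.

For $r\le n_0/2$, the sequence $k_t-k_{t-r}$ is the indicator of $(a,a+r]$ minus that of $(b,b+r]$. The first interval lies to the left of the origin and the second to its right. Hence (11) and Parseval's identity give

$$\langle\mathbf k,\mathbf k'\rangle\le g(a-a')+g(b-b')+\frac3w,\qquad g(u)\triangleq\frac{\mathbf 1\{u=0\}}{\eta^2}+\frac{\nu(u)}w,$$

where $\nu(u)$ is the number of $i\in\{0,\ldots,J-1\}$ with $2^i>|u|$.

Our assumptions imply $\beta\triangleq\Delta^2/w\le1/64$, $\Delta^2/\eta^2\le J/200$ and $J\ge8$. Moreover, $\Pr(\nu(a-a')\ge i)\le2^{1-i}$ and $\Pr(a=a')=2^{-J}$. Therefore

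$$\mathbb E\,e^{\Delta^2g(a-a')}\le1+\frac{e^\beta-1}{1-e^\beta/2}+2^{-J}e^{J/200+J/64}\le1.04 .$$

It follows that $\chi^2(Q\|P)\le1.04^2e^{3/64}-1<0.14$. The total variation distance between $P$ and $Q$ is thus at most $\frac12\sqrt{0.14}<\frac15$.

The signals $X$ and $X+\Delta\mathbf k$ have the same modulo reduction and different values at $0$, so a decoder is correct for at most one of them. If its success probability under $P$ is $s$, then under $Q$ it is at least $s-1/5$. Hence $2s-1/5\le1$, or $s\le3/5$. The same argument applies to $X_n-X_0$ for $n\ge n_0$. ∎

## Appendix B: Proof of Theorem 5

*Recovery for $\gamma\le1$.* Let $\sigma=\Delta/4000$. Split the interval between the two given times into finitely many pieces, on each of which the curve $v$ has diameter at most $\sigma$. It suffices to recover the increment across one piece.

Fix $\epsilon\in(0,1/512)$. Choose a grid $t_0<\cdots<t_n$ joining the endpoints of the piece, such that $\|v_{t_i}-v_{t_{i-1}}\|\le\epsilon\Delta/2$. Define $\mathbf K$ for these samples as in Section III, and set $\|\mathbf b\|=\|\sum_ib_iv_{t_i}\|$. By (12) with $q=1$, we have $\Pr(K_i\ne K_{i-1})\le\epsilon$. By Hölder's inequality and (12) with $q=L$,

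$$\mathbb E_C[\mathbf b^T\mathbf K]\le2eL\|\mathbf b\|/\Delta\quad\text{whenever }L\ge\max\{1,\ln(1/\Pr(C))\}.\tag{13}$$

If $\Pr(K_t-K_s\ge m)\ge8^{-m}\epsilon$, then (13) gives $m\le(2e\sigma/\Delta)(m\ln8+\ln(1/\epsilon))$. Hence $M\le\log_{512}(1/\epsilon)$.

Take $B$ and $p$ as in the proof of (10). If $p>512\epsilon$, apply Lemma 2 with $j=\lfloor\log_{512}(p/\epsilon)\rfloor$. The resulting test has $N\le2\log_{512}(1/\epsilon)$, so $\Pr(C)\ge\epsilon^3$. Properties 2 and 3, together with (13), give

$$\frac j8\le\frac{2e\cdot3\ln(1/\epsilon)\cdot2\sigma}\Delta,\qquad\text{and hence}\qquad j\le\frac12\log_{512}\frac1\epsilon.$$

Thus $p\le512^{j+1}\epsilon\le512\sqrt\epsilon$, and the final bound also holds when $p\le512\epsilon$. By (3), the increment can be estimated with error probability at most $512\sqrt\epsilon$. Letting $\epsilon\to0$ shows that it is recoverable.

*Failure for $\gamma>1$.* Let $U$ be uniform on $[0,1]$ and let $X_t=\Delta f_t(U)$, where $f_t(u)=\mathbf 1\{u<t\}$. The modulo reduction is identically zero, so $X_{1/2}-X_0$ is not recoverable. It remains to verify (12).

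For $i\ge0$, let $\psi_{ik}$ be the $\pm1$-valued Haar functions on the dyadic intervals of length $2^{-i}$, and let $c_{ik}(f)=2^i\int f\psi_{ik}$. Define the Hilbert norm

$$\|f\|_H^2=\Big(\int f\Big)^2+\sum_{i\ge0}(i+1)^{1-2\gamma}\sum_kc_{ik}(f)^2.$$

At each level, $f_t$ has at most one nonzero coefficient. All coefficients are bounded by $1/2$ and continuous in $t$. Since the weights are summable, $t\mapsto f_t$ is continuous in this norm.

For $q\ge2$, the level-$i$ part of the Haar expansion of $f$ has $L^q$ norm at most $2^{-i/q}(\sum_kc_{ik}(f)^2)^{1/2}$. The triangle and Cauchy–Schwarz inequalities give

$$\|f\|_{L^q}\le\Big(1+\sum_{i\ge0}(i+1)^{2\gamma-1}4^{-i/q}\Big)^{1/2}\|f\|_H\le c_\gamma q^\gamma\|f\|_H.$$

Increasing $c_\gamma$ extends the bound $\|f\|_{L^q}\le c_\gamma q^\gamma\|f\|_H$ to $1\le q<2$. Therefore (12) holds with $v_t=c_\gamma\Delta f_t$. ∎
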